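\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\src}{\mathtt{s}}
\newcommand{\tgt}{\mathtt{t}}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Sandpile Groups of Directed Line Graphs]{Sandpile Groups of Irregular Directed Line Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sandpile group of the directed line graph $\LL G$ of any finite directed graph $G$ without sources. Up to explicit cyclic summands, it is the sandpile group of a multigraph on the vertices of $G$, whose edge multiplicities are least common multiples of outdegrees. This removes the regularity hypothesis from the structure theorems of Levine and of Perkinson, Salter and Xu, and shows exactly when their description of the kernel as a torsion subgroup remains true. We obtain a similar formula for every iterated line graph $\LL^n G$. As applications we find the growth rate of the exponent of its sandpile group, and compute the group for the graph of binary words with no two consecutive ones.
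\end{abstract}

\maketitle

\section{Introduction}

All graphs $G=(V,E)$ in this paper are finite and directed, with loops and parallel edges permitted. An edge $e$ runs from $\src(e)$ to $\tgt(e)$. We write $d(v)$ for the outdegree of a vertex $v$, and call $v$ a \emph{source} if $\indeg(v)=0$. The \emph{directed line graph} $\LL G$ has vertex set $E$, and one edge from $e$ to $f$ whenever $\tgt(e)=\src(f)$.

The \emph{sandpile group} of $G$ with root $r\in V$ is
\[ K(G,r)=\Z^V/\langle r,\ \Delta_v : v\neq r\rangle, \qquad\text{where}\quad \Delta_v=\sum_{\src(e)=v}(\tgt(e)-v). \]
When $G$ is strongly connected this group is finite, and by the matrix-tree theorem its order is the number $\kappa(G,r)$ of spanning trees oriented toward $r$; see \cite{HLMPPW}. The order of the sandpile group of $\LL G$ has been known since the work of Knuth \cite{Knuth}. Our first result gives its isomorphism type.

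For a function $c:V\to\Z_{\geq0}$, let $G^c$ be the graph obtained from $G$ by replacing each edge $e$ with $c(\src(e))$ parallel copies. Thus $G^c$ has the same vertices as $G$, and $\Delta_v$ is replaced by $c(v)\Delta_v$. The function we need is
\[ m(v)=\lcm\{d(\tgt(e)) : \src(e)=v\}, \]
an empty least common multiple being $1$. Fix an edge $e_*$ from $w_*$ to $v_*$, to serve as the root of $\LL G$, and put
\[ r=\begin{cases} w_*, & \indeg(v_*)\geq2\\ v_*, & \indeg(v_*)=1,\end{cases} \]
\[ a(v)=\begin{cases} \indeg(v)-2, & v=v_* \text{ and } \indeg(v_*)\geq 2\\ \indeg(v)-1, & \text{otherwise.}\end{cases} \]
We abbreviate $\Z/k\Z$ to $\Z_k$; in particular $\Z_0=\Z$.

\begin{theorem}\label{main}
Let $G$ be a graph with no sources, and let $e_*$ be any edge of $G$. Then
\begin{equation}\label{maineq}
K(\LL G,e_*)\oplus\bigoplus_{v\neq r}\Z_{m(v)}\;\simeq\;K(G^m,r)\oplus\bigoplus_{v\in V}\Z_{d(v)}^{a(v)}.
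\end{equation}
\end{theorem}

Direct summands of finitely generated abelian groups can be cancelled, so \eqref{maineq} determines $K(\LL G,e_*)$. The only computation left is the Smith normal form of one matrix of size $\#V-1$, just as for $K(G,r)$. This computation cannot be avoided by using $K(G,r)$ and the degrees instead: section~\ref{twographs} gives two Eulerian graphs that agree in these data but whose line graphs have different sandpile groups. For strongly connected $G$, comparing orders in \eqref{maineq} gives
\begin{equation}\label{order}
\kappa(\LL G,e_*)=\kappa(G,r)\prod_{v\in V}d(v)^{a(v)},
\end{equation}
which is Knuth's formula in the product form found by Levine \cite{Levine}. The enumerative side of the subject has since been extended in several directions \cite{BK,XZNL,ZB,XX}.

Less was known about the groups. Levine \cite[Theorem~1.2]{Levine} constructed a surjection from the sandpile group of $\LL G$ to that of $G$ when $G$ is strongly connected and Eulerian. He proved that its kernel is the $k$-torsion subgroup if all indegrees and outdegrees equal $k$. The closest earlier result to ours is that of Perkinson, Salter and Xu \cite{PSX}. They showed that if $G$ has no sources and $\indeg(v_*)\geq2$, then the map $\phi:\Z^E\to\Z^V$ given by $\phi(e_*)=0$ and
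\[ \phi(e)=\tgt(e)-v_*+\Delta_{w_*},\qquad e\neq e_*, \]
induces a surjection $K(\LL G,e_*)\to K(G,w_*)$, and that its kernel is the $k$-torsion subgroup if all outdegrees equal $k$. When $\indeg(v_*)=1$ we set $\phi(e)=\tgt(e)$ instead. For Eulerian graphs both definitions give Levine's map, under the usual identification of the groups at different roots. The next result describes the kernel without any regularity assumption.

\begin{theorem}\label{kernel}
Let $G$ be strongly connected. Then $\phi$ induces an exact sequence
\[ 0\longrightarrow\bigoplus_{v\in V}\Z_{d(v)}^{a(v)}\longrightarrow K(\LL G,e_*)\xrightarrow{\ \bar\phi\ }K(G,r)\longrightarrow0. \]
Let $k\geq 1$ be a common multiple of the outdegrees. Then $\ker\bar\phi$ is the $k$-torsion subgroup of $K(\LL G,e_*)$ if and only if, for every prime $p$, the vectors
\[ \Delta_v,\qquad v\neq r,\quad p \text{ divides } k/m(v), \]
are linearly independent modulo $p$.
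\end{theorem}

If all outdegrees equal $k$, then $m(v)=k$ for all $v$ and the condition is vacuous. It is also vacuous for many irregular graphs: it is enough that every vertex have an edge to some vertex of outdegree $k$.

We next consider the iterated line graph $\LL^nG$, whose vertices are the directed paths of $n$ edges in $G$. (Paths may repeat vertices and edges.) Set $m_0(v)=1$ and
\[ m_{i+1}(v)=\lcm\{d(\tgt(e))\,m_i(\tgt(e)) : \src(e)=v\}, \]
so that $m_1=m$. Let $N(j,v)$ be the number of paths of $j$ edges that end at $v$. Take as root of $\LL^nG$ a path $P$ visiting $v_0,\dots,v_n$ in this order, and let $q\in\{0,\dots,n\}$ be the largest integer such that $v_1,\dots,v_q$ all have indegree $1$. For $0\leq i\leq n-1$ put
\[ a_i(v)=N(n-i,v)-N(n-i-1,v)-\varepsilon_i(v), \]
where $\varepsilon_i(v)=1$ if $i\geq q$ and $v=v_{n+q-i}$, and $\varepsilon_i(v)=0$ otherwise.

\begin{theorem}\label{iterated}
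Let $G$ be a graph with no sources. Then the integers $a_i(v)$ are nonnegative, and
\begin{multline*}
K(\LL^nG,P)\oplus\bigoplus_{v\neq v_q}\Z_{m_n(v)}\oplus\bigoplus_{i=0}^{n-1}\bigoplus_{v\in V}\Z_{m_i(v)}^{a_i(v)}\\
\simeq\;K(G^{m_n},v_q)\oplus\bigoplus_{i=0}^{n-1}\bigoplus_{v\in V}\Z_{d(v)m_i(v)}^{a_i(v)}.
\end{multline*}
\end{theorem}

Again a single matrix of size $\#V-1$ suffices, although $\LL^n G$ usually has exponentially many vertices. Theorem~\ref{iterated} contains the formula of Levine \cite{Levine} for balanced regular graphs of prime degree, and those of Bidkhori and Kishore \cite{BK} for all de~Bruijn and Kautz graphs. In another direction, Chan, Hollmann and Pasechnik \cite{CHP} treated the generalized de~Bruijn and Kautz graphs, which are regular but need not be line graphs.

Our first application concerns the \emph{exponent} of the sandpile group, that is, the largest order of an element. Write $\nu_p$ for the $p$-adic valuation, and for strongly connected $G$ with at least one edge put
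\[ \lambda_p=\max_C\frac1{\#C}\sum_{v\in C}\nu_p(d(v)),\qquad \Lambda=\prod_{p\text{ prime}}p^{\lambda_p}. \]
The maximum is over the directed cycles $C$ of $G$.

\begin{theorem}\label{exponent}
There is a constant $B=B(G)$ such that for every $n$ and every root $P$, the exponent of $K(\LL^nG,P)$ lies between $B^{-1}\Lambda^n$ and $B\Lambda^n$.
\end{theorem}

Different primes may prefer different cycles, so $\Lambda$ can exceed every outdegree. For instance, if $G$ has two vertices, of outdegrees $2$ and $3$, each carrying a loop, then $\Lambda=6$.

For the second application, let $\Phi$ be the graph on $\{0,1\}$ with edges $(0,0)$, $(0,1)$ and $(1,0)$. The vertices of $\LL^n\Phi$ are the binary words of length $n+1$ avoiding $11$. Levine \cite{Levine} counted the spanning trees of these irregular graphs in terms of the Fibonacci numbers $F_1=F_2=1$, $F_3=2,\dots$. Their sandpile groups are as follows.

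\begin{theorem}\label{fibonacci}
\[ K(\LL^n\Phi,\,00\ldots0)\simeq\bigoplus_{j=1}^{n-2}(\Z/2^j\Z)^{F_{n-1-j}}. \]
\end{theorem}

Section~\ref{weighted} proves an unrooted form of Theorem~\ref{main}, with edge weights, over any principal ideal domain; this form also refines Levine's weighted enumeration of spanning trees. In section~\ref{sandpile} we account for the root and prove Theorems~\ref{main} and~\ref{kernel}. Theorems~\ref{iterated}--\ref{fibonacci} are proved in section~\ref{iteration}, and section~\ref{concluding} raises two questions.

\section{Weighted Laplacians}\label{weighted}

Let $R$ be a principal ideal domain, and write $R_k=R/kR$. Let $G=(V,E)$ be any graph, and let $U\subseteq V$ be the set of vertices that are not sources. Fix a unit $x_e\in R$ for each edge. In this section only, $d:V\to R$ is an arbitrary function, and $m$ is defined from $d$ as before. For $v\in U$ and $e\in E$ put
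\begin{align*}
\delta_v&=d(v)\,v-\sum_{\src(e)=v}x_e\,\tgt(e)\ \in R^U,\\
\delta_e&=d(\tgt(e))\,e-\sum_{\src(f)=\tgt(e)}x_f\,f\ \in R^E.
\end{align*}

\begin{theorem}\label{pid}
There is an isomorphism of $R$-modules
\[ \frac{R^E}{\langle\delta_e : e\in E\rangle}\oplus\bigoplus_{v\in U}R_{m(v)}\;\simeq\;\frac{R^U}{\langle m(v)\delta_v : v\in U\rangle}\oplus\bigoplus_{v\in U}R_{d(v)}^{\indeg(v)-1}. \]
\end{theorem}

We will compare both sides with a module that has generators for the vertices as well as for the edges. For use in section~\ref{iteration}, we build it with an additional function $c:V\to R$. Put
\[ n_e=c(\tgt(e))\,d(\tgt(e)),\qquad \ell(v)=\lcm\{n_e : \src(e)=v\}, \]
and
\[ X=R^E/\langle c(\tgt(e))\,\delta_e : e\in E\rangle,\qquad T=\bigoplus_{e\in E}R_{n_e},\qquad M=R^U\oplus T. \]
Let $u_e$ be the generator $1$ of the summand of $T$ indexed by $e$. For $v\in U$ define elements of $M$ by
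\[ \sigma_v=\sum_{\src(e)=v}x_eu_e,\qquad \rho_v=\delta_v-\sigma_v. \]
Note that $\ell(v)\sigma_v=0$. Finally, for any function $b:U\to R$ let
\[ M(b)=M/\langle b(v)\rho_v : v\in U\rangle. \]
One choice of $b$ recovers the line graph.

\begin{lemma}\label{lineside}
$M(c)\simeq X\oplus\bigoplus_{v\in U}R_{c(v)d(v)}$.
\end{lemma}

\begin{proof}
Regard $M(c)$ as the quotient of the free module with basis $U\cup\{u_e\}_{e\in E}$ by the relations
\begin{equation}\label{oldrel}
n_eu_e\quad(e\in E),\qquad c(v)\rho_v\quad(v\in U).
\end{equation}
Put $\hat e=\tgt(e)+u_e$, and for each $v\in U$ choose an edge $e_v$ with target $v$. The elements $\hat e$ $(e\in E)$ and $u_{e_v}$ $(v\in U)$ form another basis, because $v=\hat e_v-u_{e_v}$ and $u_e=\hat e-\tgt(e)$.

Let $\hat\delta_e$ be the result of replacing each edge $f$ by $\hat f$ in $\delta_e$. If $\tgt(e)=v$, then
\[ \hat\delta_e=d(v)(v+u_e)-\sum_{\src(f)=v}x_f(\tgt(f)+u_f)=\rho_v+d(v)u_e, \]
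and so
\begin{equation}\label{hat}
c(v)\hat\delta_e=c(v)\rho_v+n_eu_e.
\end{equation}
We claim that the elements \eqref{oldrel} span the same submodule as
\begin{equation}\label{newrel}
c(\tgt(e))\hat\delta_e\quad(e\in E),\qquad c(v)d(v)u_{e_v}\quad(v\in U).
\end{equation}
By \eqref{hat}, the elements \eqref{newrel} lie in the span of \eqref{oldrel}. Conversely, \eqref{hat} with $e=e_v$ puts $c(v)\rho_v$ in the span of \eqref{newrel}, and then \eqref{hat} for general $e$ does the same for $n_eu_e$. In the new basis, the first family in \eqref{newrel} involves only the $\hat e$ and presents $X$. The second involves only the $u_{e_v}$ and presents the cyclic summands.
\end{proof}

The effect of changing $b$ is controlled by the next two lemmas. Call a homomorphism $g:M\to R_k$ \emph{dual to $v$} if $g(\rho_v)=1$ and $g(\rho_w)=0$ for all $w\in U$ other than $v$.

\begin{lemma}\label{split}
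Suppose that for each $v\in U$ there is a homomorphism $g_v:M\to R_{b(v)}$ dual to $v$. Then
\[ M(b)\simeq M(1)\oplus\bigoplus_{v\in U}R_{b(v)}. \]
\end{lemma}

\begin{proof}
The map $\bigoplus_vR_{b(v)}\to M(b)$ that sends the generator indexed by $v$ to $\rho_v$ has cokernel $M(1)$. Each $g_v$ vanishes on all the elements $b(w)\rho_w$, so it is defined on $M(b)$. Together the $g_v$ form a left inverse to our map, which is therefore a split injection.
\end{proof}

\begin{lemma}\label{dual}
If $v\in U$ and $k$ divides $\ell(v)$, then there is a homomorphism $M\to R_k$ dual to $v$.
\end{lemma}

\begin{proof}
By composing with a quotient map we may take $k=\ell(v)$. Let $g$ vanish on $R^U$ and on every $u_e$ with $\src(e)\neq v$. Then $g(\rho_w)=0$ for $w\neq v$. It remains to choose, for each edge $e$ leaving $v$, a value $g(u_e)\in R_{\ell(v)}$ annihilated by $n_e$, in such a way that $\sum_{\src(e)=v}x_eg(u_e)=-1$.

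If no edge leaves $v$, then $R_{\ell(v)}=0$ and the equation holds. If $n_e=0$ for some edge $e$ leaving $v$, send this $u_e$ to $-x_e^{-1}$ and the others to $0$. Otherwise, by the definition of the least common multiple, the elements $\ell(v)/n_e$ have no common prime factor. Choose $\gamma_e\in R$ with $\sum_{\src(e)=v}\gamma_e\,\ell(v)/n_e=1$, and set $g(u_e)=-x_e^{-1}\gamma_e\,\ell(v)/n_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pid}]
Take $c=1$, so that $\ell=m$. Since $m(v)\rho_v=m(v)\delta_v$, we have
\[ M(m)=R^U/\langle m(v)\delta_v : v\in U\rangle\oplus\bigoplus_{v\in U}R_{d(v)}^{\indeg(v)}. \]
On the other hand, Lemmas~\ref{dual}, \ref{split} and~\ref{lineside} give
\[ M(m)\simeq M(1)\oplus\bigoplus_{v\in U}R_{m(v)}\simeq X\oplus\bigoplus_{v\in U}R_{d(v)}\oplus\bigoplus_{v\in U}R_{m(v)}. \]
By uniqueness in the structure theorem for finitely generated $R$-modules, we may cancel $\bigoplus_{v\in U}R_{d(v)}$.
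\end{proof}

Relating $G$ to $\LL G$ through the incidences between vertices and edges is an old idea, which underlies both \cite{Levine} and \cite{PSX}. Matrices indexed by vertices and edges together also appear in Schur complement proofs of tree counts; see \cite{XX}. What gives control of the module structure here is the splitting in Lemmas~\ref{split} and~\ref{dual}.

We record two special cases of Theorem~\ref{pid}. In both, $G$ has no sources.

\subsection{Smith normal form} Take $R=\Z$ and $x_e=1$, and let $d$ be the outdegree. Writing $\Delta(G)$ for the matrix with columns $\Delta_v$, we obtain
\[ \coker\Delta(\LL G)\oplus\bigoplus_{v\in V}\Z_{m(v)}\simeq\coker\Delta(G^m)\oplus\bigoplus_{v\in V}\Z_{d(v)}^{\indeg(v)-1}. \]
This determines the Smith normal form of the full Laplacian of $\LL G$, and hence its critical group in the sense of Wagner \cite{Wagner}.

\subsection{Weighted spanning trees} Let the $x_e$ be indeterminates, let $R=\Q(\mathbf x)[y]$, and take $d(v)=y+\sum_{\src(e)=v}x_e$. The $\delta_v$ are the columns of $yI-\Delta$, where $\Delta$ is the Laplacian of $G$ with edge weights $x_e$. The $\delta_e$ are the columns of $yI-\Delta^\LL$, where $\Delta^\LL$ is the Laplacian of $\LL G$ with weight $x_f$ on the edge $(e,f)$. Theorem~\ref{pid} thus describes the invariant factors of $\Delta^\LL$. Multiplying the invariant factors on each side, and cancelling $\prod_v m(v)$, gives
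\[ \det(yI-\Delta^\LL)=\det(yI-\Delta)\prod_{v\in V}\Big(y+\sum_{\src(e)=v}x_e\Big)^{\indeg(v)-1}. \]
Both determinants vanish at $y=0$. By the matrix-tree theorem, their coefficients of $y$ are the weighted sums over all oriented spanning trees. Comparing these coefficients gives Levine's identity \cite[Theorem~1.1]{Levine}.

\section{Sandpile Groups}\label{sandpile}

From now on $d$ is again the outdegree in $G$. The root $e_*$ and the associated $r$ and $a(v)$ are as in the introduction. Let $\Z^V_0\subset\Z^V$ be the subgroup of vectors with coordinate sum zero. It contains every $\Delta_v$ and maps isomorphically onto $\Z^V/\langle r\rangle$, so for any function $c$,
\begin{equation}\label{degreezero}
K(G^c,r)\simeq\Z_0^V/\langle c(v)\Delta_v : v\neq r\rangle.
\end{equation}
Let $U$ be the set of targets of edges other than $e_*$. If $G$ has no sources, then $U=V$ when $\indeg(v_*)\geq2$, and $U=V-\{v_*\}$ otherwise. Each $v\in U$ is the target of exactly $a(v)+1$ edges other than $e_*$, and $a(v)=0$ for $v\notin U$.

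We prove a version of Theorem~\ref{main} in which $\LL G$ itself carries edge multiplicities. This is what will allow us to iterate.

\begin{theorem}\label{step}
Let $G$ be a graph with no sources, let $c:V\to\Z_{\geq0}$, and put
\[ \ell(v)=\lcm\{c(\tgt(e))\,d(\tgt(e)) : \src(e)=v\}. \]
If $c(v)$ divides $\ell(v)$ for all $v\in V$, then
\[ K\big((\LL G)^{c\circ\tgt},e_*\big)\oplus\bigoplus_{v\neq r}\Z_{\ell(v)}\;\simeq\;K(G^\ell,r)\oplus\bigoplus_{v\in U}\Z_{c(v)}\oplus\bigoplus_{v\in V}\Z_{c(v)d(v)}^{a(v)}. \]
\end{theorem}

\begin{proof}
Apply the constructions of section~\ref{weighted} to the graph $H=(V,E-\{e_*\})$, with $R=\Z$, with all $x_e=1$, and with $d$ equal to the outdegree in $G$. The vertices that are not sources of $H$ form the set $U$. Modulo $e_*$, the vector $-\delta_e$ is the Laplacian vector $\Delta_e$ of $\LL G$. Hence
\[ X=K\big((\LL G)^{c\circ\tgt},e_*\big),\qquad T=\bigoplus_{v\in U}\Z_{c(v)d(v)}^{a(v)+1}. \]
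For $v\in U$ we have
\begin{equation}\label{deltas}
\delta_v=\begin{cases}-\Delta_v,& v\neq w_*\\ v_*-\Delta_{w_*},& v=w_*.\end{cases}
\end{equation}
The least common multiple at $v$ computed in $H$ equals $\ell(v)$ if $v\neq w_*$, and divides $\ell(v)$ if $v=w_*$. In particular $\ell(v)\sigma_v=0$ for all $v\in U$.

Let $h:M\to\Z$ be the coordinate sum on $\Z^U$, extended by zero on $T$. If $w_*\in U$, then \eqref{deltas} shows that $h$ is dual to $w_*$, and so is its reduction modulo any integer. Using Lemma~\ref{dual} at the other vertices, we get from Lemma~\ref{split} that
\begin{equation}\label{anyb}
M(b)\simeq M(1)\oplus\bigoplus_{v\in U}\Z_{b(v)}
\end{equation}
whenever $b(v)$ divides $\ell(v)$ for all $v\in U-\{w_*\}$. Taking $b=c$ and applying Lemma~\ref{lineside} gives
\begin{equation}\label{first}
X\oplus\bigoplus_{v\in U}\Z_{c(v)d(v)}\simeq M(1)\oplus\bigoplus_{v\in U}\Z_{c(v)}.
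\end{equation}

Next define $b$ on $U$ by $b(v)=\ell(v)$ for $v\neq r$, and $b(r)=1$ if $r\in U$. We claim that $M(b)\simeq K(G^\ell,r)\oplus T$.

Suppose first that $\indeg(v_*)=1$, so that $r=v_*$ and $U=V-\{r\}$. The relations defining $M(b)$ are $\ell(v)\rho_v=\ell(v)\delta_v$ for $v\neq r$. By \eqref{deltas} we have $\delta_v\equiv-\Delta_v$ modulo $r$, which proves the claim.

Suppose instead that $\indeg(v_*)\geq2$, so that $r=w_*$ and $U=V$. Since $h(\rho_r)=1$,
\[ M=\Z\rho_r\oplus\ker h=\Z\rho_r\oplus\Z^V_0\oplus T. \]
The relation $\rho_r$ removes the first summand. The other relations are $\ell(v)\rho_v=-\ell(v)\Delta_v\in\Z_0^V$ for $v\neq r$, and the claim follows from \eqref{degreezero}.

In both cases \eqref{anyb} now reads
\begin{equation}\label{second}
K(G^\ell,r)\oplus T\simeq M(1)\oplus\bigoplus_{v\neq r}\Z_{\ell(v)}.
\end{equation}
Add $\bigoplus_{v\neq r}\Z_{\ell(v)}$ to both sides of \eqref{first}, substitute \eqref{second}, and cancel $\bigoplus_{v\in U}\Z_{c(v)d(v)}$.
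\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $c=1$ in Theorem~\ref{step}.
\end{proof}

If $G$ is strongly connected, then $\#K(G^m,r)=\kappa(G,r)\prod_{v\neq r}m(v)$, since the order is a determinant whose columns have been rescaled. This justifies \eqref{order}.

The first paragraph of the next proof follows \cite{PSX}, and the differences $e-e'$ are the eigenvectors used in \cite{Levine}. We write $\Gamma[k]$ for the $k$-torsion subgroup of $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{kernel}]
Keep the notation of the previous proof with $c=1$, so that $X=K(\LL G,e_*)$. Let $A\subseteq X$ be generated by the differences $e-e'$ of edges other than $e_*$ with $\tgt(e)=\tgt(e')$. The map $\Z^{E-\{e_*\}}\to\Z^U$ sending $e$ to $\tgt(e)$ is onto, its kernel is generated by these differences, and it takes $\delta_e$ to $\delta_{\tgt(e)}$. Hence
\[ X/A\simeq\Z^U/\langle\delta_v : v\in U\rangle. \]
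If $\indeg(v_*)=1$, the right side is $K(G,r)$. Otherwise $\Z^V=\Z_0^V\oplus\Z\delta_r$, and by \eqref{degreezero} the projection $v\mapsto v-\delta_r=v-v_*+\Delta_{w_*}$ identifies the right side with $K(G,r)$. In both cases $\phi$ induces a surjection with kernel $A$.

If $e$ and $e'$ are as above, with common target $v$, then $d(v)(e-e')=\delta_e-\delta_{e'}$ vanishes in $X$. So $A$ is a quotient of $\bigoplus_v\Z_{d(v)}^{a(v)}$. By \eqref{order} these two groups have the same order, which gives the exact sequence.

Now let $k$ be a common multiple of the outdegrees. Then $A\subseteq X[k]$, and every $m(v)$ divides $k$. Counting $k$-torsion on both sides of \eqref{maineq} gives
\[ \#X[k]\cdot\prod_{v\neq r}m(v)=\#\big(K(G^m,r)[k]\big)\cdot\#A. \]
For a finite abelian group $\Gamma$ we have $\#\Gamma[k]=\#(\Gamma/k\Gamma)$. For $\Gamma=K(G^m,r)$, the group $\Gamma/k\Gamma$ is the cokernel of the map
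\[ \mu:\bigoplus_{v\neq r}\Z_{k/m(v)}\longrightarrow\Z_k^{V-\{r\}} \]
that sends the generator indexed by $v$ to $m(v)\Delta_v$, with its $r$-coordinate dropped. This cokernel has order $\#\ker\mu\cdot\prod_{v\neq r}m(v)$. Therefore the index of $A$ in $X[k]$ equals $\#\ker\mu$.

The map $\mu$ is injective if and only if its kernel has no element of prime order. An element of the domain killed by a prime $p$ has coordinates $\beta_v\,k/(p\,m(v))$, with $\beta_v\in\Z_p$, at the vertices $v\neq r$ where $p$ divides $k/m(v)$, and is zero elsewhere. Its image is $(k/p)\sum_v\beta_v\Delta_v$. This vanishes exactly when $\sum_v\beta_v\Delta_v\equiv0$ modulo $p$ away from $r$. As the coordinates sum to zero, the congruence then holds at $r$ too. So $\mu$ is injective if and only if the stated vectors are independent modulo $p$ for every $p$.
\end{proof}

We illustrate these results with three examples.

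\subsection{Constant $m$} Suppose that $G$ has no sources and $m(v)=k\geq1$ for all $v$. Let $s_1,\dots,s_{\#V-1}$ be the diagonal entries of the Smith normal form of the matrix presenting $K(G,r)$, including those equal to $1$. Then $K(G^m,r)\simeq\bigoplus_i\Z_{ks_i}$. Every $d(v)$ divides $k$, so multiplying \eqref{maineq} by $k$ gives
\[ k\,K(\LL G,e_*)\simeq K(G,r). \]
This is the isomorphism obtained in \cite{Levine,PSX} for graphs of constant outdegree $k$.

\subsection{Complete bipartite graph} Let $G$ have vertices $u$ and $w$, with $\alpha\geq2$ edges from $u$ to $w$ and $\beta\geq2$ edges back. Then $\LL G$ is the bidirected complete bipartite graph with parts of sizes $\alpha$ and $\beta$. Take $e_*$ from $u$ to $w$. We have $r=u$, $m(w)=\alpha$ and $K(G^m,u)=\Z_{\alpha\beta}$, so Theorem~\ref{main} gives
\[ K(\LL G,e_*)\simeq\Z_{\alpha\beta}\oplus\Z_\alpha^{\beta-2}\oplus\Z_\beta^{\alpha-2}, \]
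in agreement with Lorenzini \cite{Lorenzini}.

\subsection{Two graphs with the same degrees}\label{twographs} Let $G_1$ and $G_2$ be the Eulerian graphs on $\{0,1,2\}$ with adjacency matrices
\[ \begin{pmatrix}1&1&0\\1&0&2\\0&2&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&2&0\\2&0&1\\0&1&2\end{pmatrix}. \]
Take $e_*$ from $0$ to $1$, so that $r=0$. Both graphs have degrees $2,3,3$ and sandpile group $\Z_2$, and in both $m(1)=6$ and $m(2)=3$. In the coordinates $1,2$, the relations $6\Delta_1$ and $3\Delta_2$ are $(-18,12)$ and $(6,-6)$ for $G_1$, and $(-18,6)$ and $(3,-3)$ for $G_2$. Thus $K(G_1^m,0)\simeq\Z_6^2$ and $K(G_2^m,0)\simeq\Z_3\oplus\Z_{12}$, and Theorem~\ref{main} gives
\[ K(\LL G_1,e_*)\simeq\Z_2^2\oplus\Z_3^3,\qquad K(\LL G_2,e_*)\simeq\Z_4\oplus\Z_3^3. \]
For $k=6$, the condition of Theorem~\ref{kernel} says that $\Delta_2\not\equiv0$ modulo $2$. It fails for $G_1$ and holds for $G_2$.

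\section{Iterated Line Graphs}\label{iteration}

Let $E_j$ be the set of paths of $j$ edges in $G$, with $E_0=V$, and let $\tau(Q)$ be the last vertex of a path $Q$. The graph $\LL^jG$ has vertex set $E_j$ and edge set $E_{j+1}$. The source of an edge is found by deleting the last step of the path, and its target by deleting the first. A vertex $Q$ of $\LL^jG$ has outdegree $d(\tau(Q))$, and its indegree is that of its first vertex in $G$. In particular, if $G$ has no sources then neither does $\LL^jG$.

For a finitely generated abelian group $\Gamma$, let $[\Gamma]$ be the formal sum of its indecomposable summands, taken in the free abelian group generated by the symbols $\Z$ and $\Z_{p^s}$. Then $[\Gamma\oplus\Gamma']=[\Gamma]+[\Gamma']$, and $[\Gamma]$ determines $\Gamma$ up to isomorphism. We write $[k]$ for $[\Z_k]$, and define
\[ Y(G,c,r)=[K(G^c,r)]-\sum_{v\neq r}[c(v)]. \]
Since $\sum_{e\neq e_*}[c(\tgt(e))]=\sum_{v\in U}[c(v)]+\sum_{v\in V}a(v)[c(v)]$, the conclusion of Theorem~\ref{step} can be written as
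\begin{equation}\label{recursion}
Y(\LL G,c\circ\tgt,e_*)=Y(G,\ell,r)+\sum_{v\in V}a(v)\big([c(v)d(v)]-[c(v)]\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{iterated}]
For $0\leq i\leq n$ define a subpath $P_i\in E_{n-i}$ of $P$ as follows. If $i\leq q$, it runs from $v_i$ to $v_n$. If $i\geq q$, it runs from $v_q$ to $v_{n+q-i}$. Thus $P_0=P$ and $P_n=v_q$. Put
\[ Y_i=Y(\LL^{n-i}G,\ m_i\circ\tau,\ P_i). \]

Fix $i<n$. We apply \eqref{recursion} to the graph $\LL^{n-i-1}G$, with $e_*=P_i$ and $c=m_i\circ\tau$. By the definition of $m_{i+1}$, the corresponding function $\ell$ is $m_{i+1}\circ\tau$. The divisibility hypothesis holds: $m_0$ divides $m_1$, and the recursive definition then shows by induction that $m_i$ divides $m_{i+1}$ at every vertex.

The indegree of the target of $P_i$ is the indegree in $G$ of the second vertex of $P_i$. If $i<q$, that vertex is $v_{i+1}$, of indegree $1$, so $r$ is the target of $P_i$. If $i\geq q$, that vertex is $v_{q+1}$, of indegree at least $2$, so $r$ is the source of $P_i$. In both cases $r=P_{i+1}$.

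There are $N(n-i-1,v)$ vertices $Q\in E_{n-i-1}$ with $\tau(Q)=v$, and their indegrees sum to $N(n-i,v)$. Moreover $a(Q)=\indeg(Q)-1$, except that one more is subtracted when $i\geq q$ and $Q$ is the target of $P_i$. That path $Q$ ends at $v_{n+q-i}$. Hence
\[ \sum_{\tau(Q)=v}a(Q)=a_i(v), \]
which shows that $a_i(v)\geq0$. Now \eqref{recursion} becomes
\[ Y_i=Y_{i+1}+\sum_{v\in V}a_i(v)\big([d(v)m_i(v)]-[m_i(v)]\big). \]
Summing over $i$, and noting that $Y_0=[K(\LL^nG,P)]$, we obtain
\begin{multline}\label{class}
[K(\LL^nG,P)]=[K(G^{m_n},v_q)]-\sum_{v\neq v_q}[m_n(v)]\\
+\sum_{i=0}^{n-1}\sum_{v\in V}a_i(v)\big([d(v)m_i(v)]-[m_i(v)]\big).
\end{multline}
Moving the negative terms to the left gives the theorem.
\end{proof}

As an example, suppose that all outdegrees equal $k\geq2$ and that $n\geq1$. Then $m_i=k^i$, and $\sum_va_i(v)$ equals $k^{n-i-1}(k-1)\#V$ for $i<q$ and is one less for $i\geq q$. Let $s_1,\dots,s_{\#V-1}$ be the diagonal entries of the Smith normal form for $K(G,v_q)$. Collecting terms in \eqref{class} gives
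\[ K(\LL^nG,P)\simeq\Z_{k^q}\oplus\Z_{k^n}^{(k-2)\#V}\oplus\bigoplus_{i=1}^{\#V-1}\Z_{k^ns_i}\oplus\bigoplus_{j=1}^{n-1}\Z_{k^j}^{k^{n-1-j}(k-1)^2\#V}. \]
The de~Bruijn and Kautz formulas of \cite{BK} are the cases in which $G$ is a single vertex with $k$ loops, or the loopless complete graph on $k+1$ vertices.

We turn to the exponent. The estimate \eqref{maxplus} below is the standard fact from max-plus algebra that heaviest paths grow at the rate of the maximum cycle mean; see \cite{BCOQ}.

\begin{proof}[Proof of Theorem~\ref{exponent}]
All implied constants depend only on $G$. By induction, $\nu_p(m_n(v))$ is the maximum of $\sum_{j=1}^n\nu_p(d(w_j))$ over the paths with vertices $v=w_0,w_1,\dots,w_n$. Any path decomposes into cycles and fewer than $\#V$ further edges. Conversely, from $v$ one can reach an optimal cycle in fewer than $\#V$ steps and then stay on it. Hence
\begin{equation}\label{maxplus}
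\nu_p(m_n(v))=n\lambda_p+O(1).
\end{equation}
Both $\nu_p(m_n(v))$ and $\lambda_p$ vanish unless $p$ divides an outdegree. So $L_n=\lcm_vm_n(v)$ is $O(\Lambda^n)$.

The integer $\kappa(G,v_q)L_n$ annihilates $K(G^{m_n},v_q)$, and each $m_i(v)$ with $i\leq n$ divides $L_n$. Thus $\kappa(G,v_q)L_n\lcm_vd(v)$ annihilates the right side of Theorem~\ref{iterated}. This proves the upper bound.

For the lower bound, it suffices to show for each of the finitely many primes $p$ with $\lambda_p>0$ that the exponent is divisible by $p^s$ for some $s\geq n\lambda_p-O(1)$. Choose $w\in V$ with $p$ dividing $d(w)$. Two distinct edges leave $w$, and each extends to a closed path. Repeating these gives two distinct closed paths at $w$ of a common length $L$, so $N(jL,w)\geq2^j$ for all $j$. We can therefore fix $j$, independent of $n$ and $P$, with $N(j+1,w)-N(j,w)\geq2$. We may assume $n>j$. Put $i_0=n-1-j$ and $s=\nu_p(d(w)m_{i_0}(w))$. Then $a_{i_0}(w)\geq1$, and $s=n\lambda_p+O(1)$ by \eqref{maxplus}.

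For a finite abelian group $\Gamma$, let $\rk(\Gamma)$ be the dimension of $p^{s-1}\Gamma\cap\Gamma[p]$ over $\Z_p$. This counts the indecomposable summands of order divisible by $p^s$. It is additive over direct sums and does not increase on passing to a subgroup. Apply it to \eqref{class}. The vectors $\Delta_v$ with $v\neq v_q$ are linearly independent modulo $v_q$, so they generate a subgroup of $K(G^{m_n},v_q)$ isomorphic to $\bigoplus_{v\neq v_q}\Z_{m_n(v)}$. The first two terms on the right of \eqref{class} thus contribute a nonnegative amount together. Every term of the double sum contributes a nonnegative amount, and the term indexed by $(i_0,w)$ contributes $a_{i_0}(w)\geq1$. So $K(\LL^nG,P)$ has an element of order $p^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fibonacci}]
We may assume $n\geq1$. In $\Phi$ we have $d(0)=2$ and $d(1)=1$, and both vertices have an edge to $0$, so $m_i(0)=m_i(1)=2^i$. Since $\indeg(0)=2$, we have $q=0$. The group $K(\Phi^{m_n},0)$ is $\Z_{2^n}$, so the first two terms on the right of \eqref{class} cancel. The vertex $1$ contributes nothing to the double sum. Since $N(j,0)=F_{j+2}$, we have $a_i(0)=F_{n-i}-1$, and therefore
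\[ [K(\LL^n\Phi,00\ldots0)]=\sum_{i=0}^{n-1}(F_{n-i}-1)\big([2^{i+1}]-[2^i]\big). \]
The coefficient of $[2^n]$ is $F_1-1=0$. For $1\leq j\leq n-1$, the coefficient of $[2^j]$ is $F_{n-j+1}-F_{n-j}=F_{n-1-j}$, where $F_0=0$.
\end{proof}

\section{Concluding Remarks}\label{concluding}

In Theorem~\ref{pid} the edge weights are units. This is used in Lemma~\ref{dual}, where it ensures that $\sigma_v$ generates a direct summand of $T$ of the largest possible order. For arbitrary positive integer weights, $\sigma_v$ need not generate a summand at all. Is there still a formula that reduces the weighted sandpile group of $\LL G$ to a single matrix indexed by the vertices of $G$?

A second question concerns undirected graphs. Berget, Manion, Maxwell, Potechin and Reiner \cite{BMMPR} relate the sandpile group of an undirected line graph to that of the original graph, with their sharpest results in the regular and semiregular cases. Theorem~\ref{main} suggests comparing an irregular undirected line graph, not with the original graph, but with a version of it whose edge multiplicities depend on the degrees. It would be interesting to know whether some choice of multiplicities gives an analogue of \eqref{maineq}.

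\end{document}
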